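\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\opFM}{\operatorname{FindMin}}
\newcommand{\opEM}{\operatorname{ExtractMin}}
\newcommand{\opIS}{\operatorname{Insert}}
\newcommand{\opDK}{\operatorname{DecreaseKey}}
\newcommand{\opDel}{\operatorname{Delete}}
\newcommand{\opPop}{\operatorname{Pop}}
\newcommand{\place}{\operatorname{Place}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\lev}{\operatorname{level}}
\newcommand{\pR}{\widehat{R}}

\title{Priority Queues with Element-Wise Guarantees from Rank Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
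\maketitle

\begin{abstract}
Benomar and Coester designed a priority queue that receives a predicted rank with each of $N$ keys and spends $O(\log\log N+\log\eta_{\max})$ amortized time per insertion, where $\eta_{\max}$ is the largest prediction error in the whole input. We show that each element need only pay for its own error. Our deterministic queue uses $O(1)$ amortized comparisons for insertion and decrease-key, and $O(\log(2+\eta))$ to extract an element of error $\eta$. This is optimal for every profile of errors. We also reduce the $\log\log N$ term to $\sqrt{\log\log N}$, remove it for monotone queues, and prove that removing it in general is equivalent to sorting batches of integers in linear time. As applications, we run Dijkstra's algorithm in time $O(m+\sum_v\log(2+\eta_v))$ and obtain a stack-like heap with constant-time insertion and decrease-key.
\end{abstract}

\section{Introduction}

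A comparison-based priority queue can sort, so some of its operations must take logarithmic time. Fibonacci heaps \citep{FT87} confine this cost to the extraction of the minimum. In the learning-augmented framework \citep{MV22}, one hopes to lower it further with predictions about the input, while keeping the classical guarantees when the predictions are wrong.

\citet{BC24} studied this question for three kinds of predictions. For dirty comparisons and pointer predictions, they obtained tight bounds in terms of the error of the key being inserted. Their result for rank predictions \citep[Theorem 3.4]{BC24} is weaker in two respects. First, every insertion pays for the largest error among all keys, so a single bad prediction raises the guarantee from $O(N)$ to $O(N\log N)$ comparisons. Second, every insertion takes $O(\log\log N)$ additional time, and they leave open whether constant time is possible with exact predictions. This paper addresses both points.

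\subsection{Problem definition}\label{sec:def}

A priority queue stores elements with keys from a totally ordered universe and supports $\opFM$, $\opEM$, $\opIS$ and $\opDK$, the last of which is given a pointer to its element. Keys are distinct, with ties broken in a fixed way, and are accessed only through comparisons. The word \emph{comparison} always refers to keys. Time is measured on a word RAM with multiplication, and a word of $w$ bits can hold a prediction or an operation count. Logarithms are binary, and $\log\log$ terms are understood to be at least $1$.

Each element $x$ is inserted with an arbitrary integer prediction $\pR(x)$, which $\opDK$ does not change. For a sequence of operations starting from the empty queue, let $M$ be its length, $N$ the number of inserted elements, $n$ the largest size of the queue, and $X$ the set of extracted elements. For $x\in X$, let $n_x$ be the size of the queue just before $x$ is extracted. None of these is known in advance.

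A \emph{ranking} is an injective map $R$ from the elements to the integers such that
\begin{equation}\label{eq:ranking}
R(x)<R(y)\quad\text{whenever $x$ is extracted while $y$ remains in the queue.}
\end{equation}
The error of $x$ is $\eta(x)=|R(x)-\pR(x)|$, and our target bound is
\begin{equation}\label{eq:B}
B=M+\sum_{x\in X}\log\big(2+\min\{\eta(x),n_x\}\big).
\end{equation}
A total cost of $O(B)$ means that extracting $x$ has amortized cost $O(\log(2+\min\{\eta(x),n_x\}))$ and all other operations have amortized cost $O(1)$. This is never worse than the bound for Fibonacci heaps. Two rankings are of particular interest.

\paragraph{Extraction ranks} Here $R(x)=t$ if $x$ is the $t$-th element extracted, and the elements never extracted come last.

\paragraph{Key ranks} This is the model of \citet{BC24}. A total of $N$ distinct keys are supplied by $\opIS$ and $\opDK$, each with a prediction of its rank among all $N$ keys. We treat every key as a separate element. A $\opDK$ that brings a new prediction inserts the new key and marks the old one as obsolete. Before answering $\opFM$ or $\opEM$, we extract obsolete keys until the minimum is a valid key. This multiplies the number of operations by a constant, and the key rank satisfies \eqref{eq:ranking}. The sequence is \emph{monotone} if no key supplied is smaller than a key returned earlier. In that case, the key rank of every extracted key is also its extraction rank.

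\subsection{Our results}

In Section~\ref{sec:heaps}, we modify Fibonacci heaps so that two trees are linked only if their roots contradict the predictions. Deleting an element then costs the logarithm of its position in the predicted order. That position can be large because of errors on other elements. In Section~\ref{sec:rank}, we add a rule that moves such elements out of the way, and obtain $O(B)$ comparisons for all rankings simultaneously (Theorem~\ref{thm:main}). For extraction ranks, we obtain $O(B)$ time as well (Theorem~\ref{thm:extraction}).

In the key-rank model, with errors $\eta_1,\dots,\eta_N$, the total expected time improves from
\[
O\Big(M+N\log(2+\max_i\eta_i)+N\log\log N\Big)
\quad\text{to}\quad
O\Big(M+\sum_i\log(2+\eta_i)+N\sqrt{\log\log N}\Big).
\]
The last term vanishes for monotone sequences and does not appear in the number of comparisons (Corollary~\ref{cor:key}). We also drop the hypothesis of \citet{BC24} that all predictions are $O(N)$. Table~\ref{tab} lists the bounds.

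\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Priority queue} & $\opIS$ & $\opDK$ & $\opEM$ & Overhead in time\\\hline
Fibonacci heap & $O(1)$ & $O(1)$ & $O(\log n_x)$ & none\\\hline
\citet{BC24} & $O(\log\eta_{\max})$ & $O(\log\eta_{\max})$ & $O(1)$ & $O(\log\log N)$ per key\\\hline
Theorem~\ref{thm:main} & $O(1)$ & $O(1)$ & $O(\log\eta(x))$ & factor $O(\sqrt{\log\log n})$\\\hline
Theorem~\ref{thm:time} & $O(\log\eta(x))$ & $O(1)$ & $O(1)$ & $O(\sqrt{\log\log n})$ per element\\\hline
Theorem~\ref{thm:extraction} (extraction ranks) & $O(1)$ & $O(1)$ & $O(\log\eta(x))$ & none\\\hline
\end{tabular}
\caption{Comparisons per operation on an element $x$, with $\log\eta$ standing for $\log(2+\eta)$. The second row is in expectation and the others are amortized. In the last three rows, a $\opDK$ that brings a new prediction counts as the insertion of a new element.}\label{tab}
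\end{table}

In Section~\ref{sec:lb}, we show that the sum of logarithms is necessary for every profile of errors. The remaining term $N\sqrt{\log\log N}$ comes only from calls to an integer sorting routine, and we prove that any queue must solve the same sorting problem, even with exact predictions. Section~\ref{sec:app} gives applications.

\subsection{Related work}

\paragraph{Rank predictions} \citet{BaiC23} sort in time $O(\sum_i\log(2+\eta_i))$ and prove a matching lower bound. Their algorithm sees all predictions at the start and processes the items in predicted order, which a priority queue cannot do. The online bounds of \citet{BC24}, like the worst-case bounds of \citet{MMNS23} for list labeling, depend on the maximum error. We know of no earlier element-wise bound for priority queues with online rank predictions.

\paragraph{Adaptive heaps} \citet{Elm06} and \citet{EFI12} designed heaps in which recent elements are cheap to delete, and \citet{Rut26} obtained a unified bound. These heaps have no fast $\opDK$. \citet{HHRTT24} combined a working-set bound with constant-time $\opDK$. \citet{HHRT26} achieved the stronger stack-like bound with constant-time $\opDK$ and slightly superconstant insertion time. From this line of work we borrow heaps of doubly exponential sizes, the maintenance of suffix minima, and the grouping of elements into bundles of logarithmic size.

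\paragraph{Integer priority queues} \citet{Tho07} reduced integer priority queues to sorting. Section~\ref{sec:fast} adapts his layout of small sets and geometrically growing buffers to a setting where the integers are only predictions of the true order.

\section{Heaps ordered by predictions}\label{sec:heaps}

The \emph{position} of an element $x$ in a heap $H$ is
\[
\pos(x)=\#\{y\in H:\pR(y)\le\pR(x)\}.
\]
A \emph{front heap} is a data structure with the following operations and amortized costs:
\begin{enumerate}[label=(\roman*)]
\item $\opIS$, $\opDK$ and $\opFM$, at cost $O(1)$;
\item $\opPop()$, which removes and returns an element of smallest prediction, at cost $O(1)$;
\item $\opDel(x)$, which removes $x$ and returns an integer $\lambda\ge0$ with $2^\lambda\le\pos(x)$, at cost $O(1+\lambda)$. The position is taken before the removal.
\end{enumerate}

We use three known tools. A Fibonacci heap supports the operations in (i) in $O(1)$ amortized time, and any deletion in amortized time logarithmic in its current size \citep{FT87}. Selection takes deterministic linear time \citep{BFPRT73}. Finally, a set of $w^{O(1)}$ integers of $O(w)$ bits can be maintained under insertions, deletions, and predecessor and successor queries in $O(1)$ deterministic time per operation \citep{PT14}. We call this a \emph{small dictionary}, and use it for all tables indexed by degrees, zones or levels.

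\subsection{Chained Fibonacci heaps}

Say that two elements \emph{conflict} if the one with the smaller key has a prediction at least as large as the other's. A \emph{chained heap} is a forest of rooted trees with two invariants.
\begin{enumerate}[label=(I\arabic*)]
\item A child has a larger key than its parent, and a prediction no larger than its parent's.
\item The roots of degree $d$ form a \emph{chain} $C_d$, along which both keys and predictions strictly increase.
\end{enumerate}
Each chain is a dictionary indexed by predictions. Another dictionary maps each prediction to the list of childless elements that have it. We also store, for each $d$, the smallest key $\mu_d$ of a root of degree at least $d$, together with its element, or $\mu_d=\infty$ if there is none. A tree is added to the forest by Algorithm~\ref{alg:place}, and its root counts towards the values $\mu_d$ from the start of that call.

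\begin{algorithm}[h]
\caption{$\place(x)$}\label{alg:place}
unmark $x$; $d\gets\deg(x)$\;
replace $\mu_e$ by the minimum of $\mu_e$ and the key of $x$, for all $e\le d$\;\label{ln:lower}
$a\gets$ last root in $C_d$ with $\pR(a)\le\pR(x)$; $b\gets$ first root in $C_d$ with $\pR(b)>\pR(x)$\;
\eIf{some $y\in\{a,b\}$ exists and conflicts with $x$}
{remove $y$ from $C_d$\;
link $x$ and $y$, making the one with the smaller key the parent\;
$\place(\text{the parent})$\;}
{insert $x$ in $C_d$\;}
\end{algorithm}

$\opIS$ places a tree with one node, and $\opFM$ reads $\mu_0$. To \emph{cut} a non-root $x$, we proceed as in a Fibonacci heap: we detach $x$, and keep detaching its ancestors as long as they are marked. If this stops at a non-root, we mark it. If it stops at a root $z$, whose degree falls from $d$ to $d-1$, we remove $z$ from $C_d$, recompute $\mu_d$, and place $z$. We then place the detached ancestors one at a time.

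$\opDK$ on $x$ cuts $x$, or removes it from its chain if it is a root, then changes its key and places it. $\opDel(x)$, for $x$ of degree $d$, cuts $x$ if it is not a root. Otherwise it removes $x$ from $C_d$ and recomputes $\mu_d,\dots,\mu_0$ in this order. In both cases it places the children of $x$ and returns $\lambda=\lfloor d/2\rfloor$. $\opPop$ deletes a childless element whose prediction is smallest among the childless elements.

\begin{theorem}\label{thm:chained}
A chained heap is a front heap, where the cost counts comparisons, dictionary operations and all other steps. In particular, the costs hold in time if the heap never contains more than $w^{O(1)}$ distinct predictions.
\end{theorem}

\begin{proof}
Only conflicting roots are linked, and the key of a non-root is decreased only after it is cut. Hence (I1) holds. If $x$ conflicts with neither $a$ nor $b$, it lies strictly between them in both orders, so (I2) holds.

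Linked roots have equal degrees, and a non-root is detached as soon as it loses a second child. The $i$-th oldest child of a node therefore has degree at least $i-2$. As in \citet{FT87}, it follows that a node of degree $d$ has at least $((1+\sqrt5)/2)^d\ge2^{d/2}$ descendants, itself included. By (I1), all of them count towards its position. This proves $2^\lambda\le\pos(x)$ and shows that degrees are $O(w)$. Also by (I1), some childless element has the smallest prediction in the heap, so $\opPop$ is correct. It is a deletion with $d=0$.

Next consider the values $\mu_e$. A link in degree $d$ replaces two roots by the smaller one, so it can change only $\mu_{d+1}$, which the recursive call updates. When a root moves from degree $d$ to $d-1$, only $\mu_d$ can change. When it is deleted, only $\mu_0,\dots,\mu_d$ can change. Each recomputation takes the minimum of $\mu_{e+1}$ and the first key of $C_e$.

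The sequence $(\mu_e)$ is nondecreasing. We store it as a partition of the indices into intervals on which it is constant, with the endpoints in a small dictionary. Reading or overwriting an entry costs $O(1)$ and creates at most two intervals. For line~\ref{ln:lower}, we split the partition after $d$ and, moving left, fuse the intervals whose value exceeds the new key. This costs $O(1)$ plus the number of intervals destroyed, hence $O(1)$ amortized.

It remains to count calls to $\place$. Each operation marks at most one node, and each detached ancestor consumes a mark, so $O(1)$ nodes are detached per operation on average. Apart from recursive calls, there are $O(1)$ calls per operation, per detached node and per child of a deleted node. Each recursive call follows a link, which destroys a root, and roots are created only by these same events. The total cost is thus linear in the number of operations plus the sum of the degrees of the deleted nodes.
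\end{proof}

\paragraph{Directories} We will often need the overall minimum of $O(w)$ heaps numbered $0,1,\dots$. For this we keep a \emph{directory}: a chained heap with one entry per nonempty heap, whose key is the minimum of that heap and whose prediction is its number. By Theorem~\ref{thm:chained}, creating an entry or lowering its key takes $O(1)$ amortized time. Removing or replacing entry $i$ takes $O(1+\log\min\{i+1,h\})$ amortized time, where $h$ is the number of entries.

\subsection{Arbitrary predictions}\label{sec:fast}

With many distinct predictions, the searches in the chains become slow. We therefore use a chained heap only for the $O(w)$ elements of smallest prediction, and organize the others by sorting in batches.

Order the elements by the pair (prediction, time of arrival in the heap), and denote this order by $\prec$. Let $L=w$ and $T_i=2^iL$. We maintain splitters $s_0\preceq s_1\preceq\cdots$, all initially $\infty$, which define the \emph{zones} $Z_0=\{x:x\preceq s_0\}$ and $Z_i=\{x:s_{i-1}\prec x\preceq s_i\}$. With $q_i=|Z_0|+\dots+|Z_i|$, we will ensure that
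\begin{equation}\label{eq:zones}
q_i\le5T_i,\qquad\text{and}\qquad q_i\ge T_i\ \text{ if } s_i\ne\infty.
\end{equation}
The $O(w)$ finite splitters are kept in a small dictionary, and $Z_0$ is a chained heap. The range above $s_0$ is partitioned into a list of intervals called \emph{blocks}, and each $s_i\succ s_0$ is the right endpoint of a block. An element of $Z_i$, for $i\ge1$, is stored either in the block whose interval contains it or in the \emph{buffer} of $Z_i$, a list in order of arrival. Each block keeps its fewer than $2L$ elements in a Fibonacci heap. Each zone $Z_i$ with $i\ge1$ has a Fibonacci heap $F_i$ holding its buffered elements and the minima of its nonempty blocks. A directory joins $Z_0,F_1,F_2,\dots$.

A new element is put in $Z_0$ or in the buffer of its zone. A key decrease is passed up through at most three heaps. $\opPop$ is executed in $Z_0$. A deletion removes the element and replaces the entries above it. Call $\opIS$, $\opPop$ and $\opDel$ \emph{updates}. When the number of updates becomes divisible by $T_i$ but not by $T_{i+1}$, we run Algorithm~\ref{alg:rebuild}.

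\begin{algorithm}[h]
\caption{Rebuild of order $i$}\label{alg:rebuild}
turn $Z_0$ into at most five blocks of at most $L$ elements each, using selection\;
sort each buffer of $Z_1,\dots,Z_{i+1}$ stably by prediction\;
move the buffered elements into their blocks in one sweep, splitting a block in halves whenever it reaches $2L$ elements\;
scan the blocks up to $s_{i+1}$, merging two neighbors whenever they have at most $L$ elements together\;
for each $j\le i$, set $s_j$ to the right endpoint of the first block at which the running count of elements reaches $2T_j$, or to $\infty$ if there is none\;
dissolve the blocks up to $s_0$ into a new chained heap $Z_0$\;
build $F_1,\dots,F_{i+1}$ anew and replace the directory entries $0,\dots,i+1$\;
\end{algorithm}

\begin{theorem}\label{thm:fast}
This structure is a front heap whose costs hold in time, apart from the calls that stably sort a buffer of predictions. These calls compare no keys, and each inserted element takes part in at most one of them.
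\end{theorem}

\begin{proof}
We prove \eqref{eq:zones} by induction over time. In a rebuild of order $i$, either $s_{i+1}=\infty$ and the scanned blocks contain the whole heap, or they contain at least $T_{i+1}=2T_i$ elements. The splitters therefore remain ordered. Just after $s_j$ is reset, we have $q_j<2T_j+2L\le4T_j$, and $q_j\ge2T_j$ if $s_j$ is finite. It is reset every $T_j$ updates, and an update changes $q_j$ by at most one. This gives \eqref{eq:zones}.

Thus $Z_0$ has at most $5L$ elements and is nonempty whenever the heap is, so $\opPop$ is correct and Theorem~\ref{thm:chained} applies in time. Insertions and key decreases take $O(1)$ amortized time. A deletion from $Z_0$ returns the value $\lambda$ given by the chained heap. A deletion of $x$ from $Z_i$ with $i\ge1$ involves heaps of size $O(T_i)$ and takes $O(\log T_i)$ amortized time. As $\pos(x)\ge q_{i-1}\ge T_{i-1}$, it can return $\lambda=\lfloor\log T_{i-1}\rfloor$.

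Now consider the rebuilds during $U$ updates. An element leaves a buffer at most once, at cost $O(1)$ besides sorting. A block has at most $L$ elements when it is formed, so it receives at least $L$ buffered elements before it splits. Hence there are at most $U/L$ splits. The first line creates at most $5U/L$ further blocks, so there are at most $6U/L$ merges. Each split or merge takes $O(L)$ time, by selection and by building the heaps anew, for a total of $O(U)$.

After merging, any two consecutive scanned blocks have more than $L$ elements together, so only $O(2^i)$ of them remain. The rest of a rebuild of order $i$ therefore takes $O(2^i+L)$ time, plus $O(1)$ per merge. There are at most $U/T_i$ rebuilds of order $i$, and $i\le\log U=O(L)$. Their total cost is
\[
\sum_{i\le\log U}\frac{U}{2^iL}\,O(2^i+L)=O(U).\qedhere
\]
\end{proof}

A list of $k$ integers can be sorted in $O(k\sqrt{\log\log k})$ expected time \citep{HT02}, or in $O(k\log\log k)$ deterministic time \citep{Han04}. Appending to each integer its index in the list makes the sort stable.

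\section{Rank predictions}\label{sec:rank}

A front heap alone does not achieve \eqref{eq:B}. Elements with small predictions and large keys can stay at its front indefinitely and raise the position of every other element. We move such elements to other heaps whenever an extraction is expensive.

\subsection{Promotions}

Every element has a \emph{level}, initially $0$. It is either stored in the front heap $H_k$ of its level $k$, or it is a \emph{dependent} of one other element, which has a smaller key. The minimum of the queue is thus in one of the heaps $H_0,H_1,\dots$, which are joined by a directory.

$\opIS$ adds the element to $H_0$. If $x$ is in a front heap, $\opDK$ on $x$ is executed there. If $x$ is a dependent, it stops being one and is inserted in $H_{\lev(x)}$ with its new key, keeping its own dependents. $\opEM$ is given in Algorithm~\ref{alg:extract}. It uses group sizes $g_j$, for which we consider two choices: $g_j=2^j$ for all $j$, or $g_j=1$ for all $j$.

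\begin{algorithm}[h]
\caption{$\opEM()$}\label{alg:extract}
$x\gets$ the minimum of the queue; $k\gets\lev(x)$\;
$\lambda\gets H_k.\opDel(x)$\;
\If{$\lambda\ge2^{k+1}$}{
$j\gets\lfloor\log\lambda\rfloor$\;
$G\gets$ the elements returned by $g_j$ calls to $H_k.\opPop()$\;
$y\gets$ the element of $G$ with the smallest key\;
make the other elements of $G$ dependents of $y$\;
$\lev(y)\gets j$; insert $y$ in $H_j$\;}
release each dependent $z$ of $x$ and insert it in $H_{\lev(z)}$\;
update the directory and \Return $x$\;
\end{algorithm}

When the conditional block is executed, we say that $x$ \emph{promotes} $y$ to level $j$. Since $j>k$, an element is promoted to each level at most once. Define
\[
\Delta_j=2^{2^{j-1}}\qquad(j\ge1).
\]
At a promotion to level $j$, the position of $x$ in $H_k$ satisfies
\begin{equation}\label{eq:pos}
\pos(x)\ge2^\lambda\ge\Delta_j^2\ge2\cdot2^j.
\end{equation}
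Hence there are enough elements to pop, and they all have predictions at most $\pR(x)$.

\begin{lemma}\label{lem:cost}
If $E_j$ is the number of promotions to level $j$, the total cost is $O(M+\sum_j2^jE_j)$.
\end{lemma}

\begin{proof}
Operations other than $\opEM$ cost $O(1)$ amortized. An element of level $k$ has at most $\sum_{j\le k}2^j<2^{k+1}$ dependents. In Algorithm~\ref{alg:extract}, the directory entry $k$ is replaced, and other entries are only created or lowered. An extraction from $H_k$ therefore costs $O(2^j)$ if it causes a promotion to level $j$, and $O(2^k)$ otherwise. In the second case, if $k\ge1$, we charge the cost to the promotion that gave $x$ its level. Each promotion is charged in this way at most once.
\end{proof}

The next lemma shows that, with few exceptions, a promotion is witnessed by a large error on one of its two elements.

\begin{lemma}\label{lem:count}
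Fix a ranking $R$ and a level $j\ge1$, and write $\Delta=\Delta_j$. Among the pairs $(x,y)$ such that $x$ promotes $y$ to level $j$,
\begin{enumerate}[label=(\alph*)]
\item at most $4N/\Delta$ satisfy both $\eta(x)<\Delta$ and $\eta(y)<\Delta$;
\item at most $2N/\Delta$ satisfy $y\in X$ and $n_y<\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a pair as in (a), we have $R(x)<R(y)$ by \eqref{eq:ranking}, so
\[
R(x)-\Delta<R(y)-\Delta<\pR(y)\le\pR(x)<R(x)+\Delta.
\]
The set $G$ consists of elements with the smallest predictions in $H_k$. Therefore, every element that counts towards $\pos(x)$ and is not in $G$ has its prediction in $[\pR(y),\pR(x)]$. By \eqref{eq:pos}, there are at least $\Delta^2-2^j\ge\Delta^2/2$ such elements, and their predictions are at distance less than $\Delta$ from $R(x)$. Different pairs have different elements $x$, hence different values $R(x)$. Each of the $N$ predictions is at distance less than $\Delta$ from fewer than $2\Delta$ integers. By double counting, there are at most $2\Delta N/(\Delta^2/2)=4N/\Delta$ pairs.

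For (b), call a \emph{descent} a moment at which the size of the queue equals $\Delta$ for the first time since it was last at least $\Delta^2$. Each descent requires $\Delta^2-\Delta\ge\Delta^2/2$ extractions of its own, so there are at most $2N/\Delta^2$ descents. By \eqref{eq:pos}, the queue contains $y$ and has size at least $\Delta^2$ just before $x$ is extracted. If $n_y<\Delta$, then $y$ is one of the $\Delta$ elements present at some descent. Each $y$ occurs in at most one pair, which proves the claim.
\end{proof}

\subsection{Arbitrary rankings}

\begin{theorem}\label{thm:main}
With $g_j=2^j$, the queue is deterministic and uses $O(B)$ comparisons, for every sequence of operations and every ranking. It runs in $O(B)$ time if it never contains more than $w^{O(1)}$ distinct predictions. In general, it can be implemented in $O(B\sqrt{\log\log n})$ expected time.
\end{theorem}

\begin{proof}
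By Lemma~\ref{lem:cost}, it suffices to give weight $2^j$ to each promotion to level $j$ and to show that the total weight is $O(B)$. We distinguish three kinds of promotions.

First, suppose that the promoted element $y$ is never extracted. The promotion gives it $2^j-1\ge2^{j-1}$ dependents, each of which either leaves through a $\opDK$ or stays with $y$ until the end. The former happens at most once per $\opDK$, and the latter at most once per element. These promotions have total weight at most $2M$.

Second, the promotions counted in Lemma~\ref{lem:count} have total weight at most
\[
6N\sum_{j\ge1}2^j\,2^{-2^{j-1}}=O(N).
\]

In any other promotion to level $j$, both $x$ and $y$ are extracted, both $n_x$ and $n_y$ are at least $\Delta_j$, and some $z\in\{x,y\}$ has $\eta(z)\ge\Delta_j$. We charge the weight to $z$. For each $j$, an element is charged at most once in the role of $x$ and once in the role of $y$. With $a=\min\{\eta(z),n_z\}$, the total charge to $z$ is at most
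\[
\sum_{j:\,\Delta_j\le a}2\cdot2^j\le8\log(2+a).
\]
The total weight is therefore $O(B)$.

The first time bound follows by using chained heaps for the $H_k$. For the second, use Theorem~\ref{thm:fast}. There are $O(B)$ insertions into front heaps, so the sorted lists have total length $O(B)$, and each has length at most $n$.
\end{proof}

The groups are what makes the errors of elements outside $X$ free. If we let those elements pay for their own errors, we can do without groups, and the cost of sorting becomes additive.

\begin{theorem}\label{thm:time}
With $g_j=1$ and the front heaps of Theorem~\ref{thm:fast}, the queue uses $O(B')$ comparisons for every ranking, where
\[
B'=B+\sum_{x\notin X}\log\big(2+\min\{\eta(x),n\}\big).
\]
It takes $O(B')$ time, plus the time to stably sort lists of predictions of total length at most $2N$. The total time is $O(B'+N\sqrt{\log\log n})$ in expectation, or $O(B'+N\log\log n)$ deterministically.
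\end{theorem}

\begin{proof}
Set $n_y=n$ for $y\notin X$. By \eqref{eq:pos}, any promotion to level $j$ has $n\ge\Delta_j$. Thus every promotion not counted in Lemma~\ref{lem:count} has an element $z\in\{x,y\}$ with $\min\{\eta(z),n_z\}\ge\Delta_j$, whether or not $y$ is extracted. The charging in the previous proof gives a total weight of $O(B')$.

There are no dependents, so an element enters a front heap only when it is inserted or promoted. Each extraction causes at most one promotion, so this happens at most $2N$ times. Theorem~\ref{thm:fast} gives the remaining claims.
\end{proof}

\subsection{Extraction ranks}

When the predictions refer to extraction ranks, the number of extractions so far tells us which predictions should come next. This makes sorting unnecessary.

\begin{theorem}\label{thm:extraction}
There is a deterministic priority queue that executes every sequence of operations in $O(B)$ time, where the errors are measured against extraction ranks.
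\end{theorem}

\begin{proof}
For each power of two $K$, the operations with numbers in $(K/2,K]$ form a \emph{phase}. At the start of a phase we build the structure below from the current elements. Throughout the phase we clamp predictions to $[1,K]$. An element extracted in the phase has rank in $[1,K]$, so clamping does not increase its error. The values of $K$ sum to $O(M)$, so we may spend $O(K)$ time per phase beyond the terms of the extracted elements.

\emph{The structure.} Let $L=w$, and assign $x$ to the \emph{cell} $\lfloor\pR(x)/L\rfloor$. The cells are stored in an array, each with a list of its elements. Let $t$ be the rank of the next extraction and $\tau=\lfloor t/L\rfloor$. The \emph{distance} of cell $c$ is $\delta=|c-\tau|$, and the cell is \emph{near} if $\delta\le1$.

All elements of near cells are kept in one instance of the queue of Theorem~\ref{thm:main}. Every other cell keeps its elements in a Fibonacci heap, and belongs to the \emph{ring} $i\ge0$ for which $2^{2^i}\le\delta<2^{2^{i+1}}$. Each ring has a Fibonacci heap of the minima of its nonempty cells, and a directory joins the rings. The minimum of the queue is the smaller of the minima of the near queue and the directory. An insertion or key decrease acts on the near queue or passes through at most three heaps.

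\emph{Advancing $\tau$.} When $\tau$ increases, we discard the near queue and build a new one. One cell stops being near, and we build its Fibonacci heap. An element belongs to at most three near queues per phase, so these steps amount to $O(K)$ insertions per phase. In addition, $O(1)$ cells enter or leave each ring. Updating ring $i$ and its directory entry takes $O(2^i)$ amortized time. Only rings with $2^i\le\log K$ occur, so this sums to $O(\log K)=O(L)$. Since $\tau$ increases once every $L$ extractions, the total over all phases is $O(M)$.

\emph{Near queues.} A near queue has at most $3L$ distinct predictions, and $R$ restricted to its elements satisfies \eqref{eq:ranking}. By Theorem~\ref{thm:main}, its time is linear in its number of operations plus the terms of \eqref{eq:B} for the elements extracted from it. Elements still present when it is discarded contribute no error term. Hence all near queues together take $O(B)$ time.

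\emph{Other extractions.} Suppose $x$ is extracted from a cell $c$ of distance $\delta\ge2$ in ring $i$. Since $R(x)=t$, its clamped error satisfies $\eta(x)>(\delta-1)L\ge\max\{\delta,L\}$. Every heap involved has at most $n_x$ entries, so the extraction takes $O(\log(2+n_x))$ amortized time. That time is also $O(2^i+\log a_c)$, where $a_c$ is the number of elements assigned to $c$ during the phase, and $2^i\le\log\delta\le\log\eta(x)$.

If $a_c\le\eta(x)^2$, the cost is therefore within the term of $x$ in \eqref{eq:B}. Otherwise $L<\eta(x)<\sqrt{a_c}$, and the cost is $O(\log a_c)$. In this case $R(x)$ is within $\sqrt{a_c}$ of the $L$ integers of the cell, which leaves at most $3\sqrt{a_c}$ possible values. All such extractions from $c$ together cost $O(\sqrt{a_c}\log a_c)=O(a_c)$, and $\sum_ca_c\le K$.
\end{proof}

Applying Theorems~\ref{thm:time} and~\ref{thm:extraction} with the reduction of Section~\ref{sec:def} gives our result in the model of \citet{BC24}.

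\begin{corollary}\label{cor:key}
In the key-rank model, $M$ operations on $N$ keys with errors $\eta_1,\dots,\eta_N$ can be executed with $O(M+\sum_i\log(2+\eta_i))$ comparisons and in $O(M+\sum_i\log(2+\eta_i)+N\sqrt{\log\log N})$ expected time. Monotone sequences can be executed in $O(M+\sum_i\log(2+\eta_i))$ deterministic time.
\end{corollary}

\subsection{Limitations}

Our bounds are amortized, and unlike the skip list of \citet{BC24}, our queues do not keep their keys sorted. For arbitrary rankings, we do not know whether a single structure can have both the comparison bound of Theorem~\ref{thm:main} and the time bound of Theorem~\ref{thm:time}. We also do not remove the sorting term for non-monotone sequences with key ranks. The next section shows what removing it would require.

\section{Lower bounds}\label{sec:lb}

\subsection{Comparisons}

We extend the block construction of \citet{BaiC23} from equal errors to an arbitrary profile. In these instances, key ranks and extraction ranks coincide.

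\begin{theorem}\label{thm:lb}
Let $N\ge2$ and $e_1,\dots,e_N\in\{0,\dots,N\}$. There are predictions for elements $x_1,\dots,x_N$, and a distribution of keys under which $\eta(x_i)\le e_i$ always holds, such that inserting and then extracting all elements takes $\Omega(\sum_i\log(2+e_i))$ expected comparisons in any correct priority queue, even a randomized one.
\end{theorem}

\begin{proof}
Put $x_i$ in class $k_i=\lfloor\log(e_i+1)\rfloor$. Divide class $k$ into groups of size $2^k$ and at most one smaller group. Give each group its own interval of consecutive ranks, predict the first of these ranks for all its members, and order the members uniformly at random. Then $\eta(x_i)\le2^{k_i}-1\le e_i$.

The queue outputs the sorted order, so its expected number of comparisons is at least the entropy of that order. A group of size $s$ in class $k$ contributes $\log s!\ge s\log s-2s$. Here $s\log s=sk$ for a full group, and $s\log s=sk-s\log(2^k/s)\ge sk-2^k$ for the smaller one. The numbers $2^k$ sum to $O(N)$ over the classes, so the entropy is at least $\sum_i\log(2+e_i)-O(N)$. Any sorting algorithm also makes at least $N-1$ comparisons. A suitable convex combination of the two bounds proves the theorem.
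\end{proof}

\subsection{Running time}

In \emph{batch sorting} with parameter $N$, we receive lists of integers from $[N]$ with total length at most $N$, and must stably sort each list before seeing the next. Let $S(N)$ be the optimal worst-case expected total time for this problem. Let $P(N)$ be the optimal worst-case expected total time of a priority queue on sequences of $\opIS$ and $\opEM$ operations with $N$ keys and exact key-rank predictions. In both problems, $N$ is known and the input is fixed before any random choices are made.

\begin{theorem}\label{thm:equiv}
We have $P(N)=O(S(2N))$ and $S(N)=O(P(3N))$. In particular, exact rank predictions allow constant expected amortized time per operation if and only if batch sorting takes linear expected time.
\end{theorem}

\begin{proof}
Both quantities are $\Omega(N)$. The first bound is Theorem~\ref{thm:time}: the predictions lie in $[N]$, and the lists to be sorted do not depend on the random choices of the sorting routine.

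For the second, we use one queue for all lists, and a table recording which integers of $[3N]$ have been used as keys. Given a list, we group equal values, in their original order, by direct addressing. This leaves a set $A$ of distinct values to sort. Choose a shift $s$ uniformly from $[2N]$. For each $a\in A$ such that $a+s$ is unused, insert the key $a+s$ with prediction $a+s$ and record it as used. Extract all these keys, which sorts the corresponding values. Sort the remaining values recursively with a fresh shift, and merge the two results.

At most $N$ integers are ever used, so each value is postponed with probability at most $1/2$ in each round. The expected time outside the queue is therefore $O(N)$ in total. The resulting sequence of operations can be extended by inserting all unused integers of $[3N]$, again as their own predictions. In the extended sequence every prediction is exact. This sequence does not depend on the random choices of the queue, so the queue spends at most $P(3N)$ expected time on it, and hence on the prefix that we execute.
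\end{proof}

Batch sorting is an amortized form of the classical integer sorting problem. Lists of length $k$ can be sorted in linear expected time when $w=\Omega(\log^2k)$ \citep{MD26}. For $w=\Theta(\log N)$ and lists of arbitrary lengths, we know of no better bound than the $S(N)=O(N\sqrt{\log\log N})$ that follows from \citet{HT02}.

\section{Applications}\label{sec:app}

\subsection{Dijkstra's shortest path algorithm}

Consider a directed graph with $n$ vertices, $m$ edges and positive weights, in which every vertex is reachable from the source. Given predicted ranks of the tentative distances, \citet{BC24} obtain a running time of $O(m\log\log n+m\log(2+\eta_{\max}))$. The sequence of queue operations is monotone, so Corollary~\ref{cor:key} improves this to $O(m+\sum_i\log(2+\eta_i))$. Moreover, one prediction per vertex suffices.

\begin{corollary}
Suppose that each vertex $v$ comes with a prediction of its position in the order in which Dijkstra's algorithm settles the vertices, and let $\eta_v$ be its error. Then the algorithm can be implemented in deterministic time
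\[
O\Big(m+\sum_v\log\big(2+\min\{\eta_v,n\}\big)\Big).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:extraction} with the vertices as elements. There are $n$ insertions, $n$ extractions and at most $m$ key decreases.
\end{proof}

This bound is never worse than $O(m+n\log n)$. It is linear if, for example, all but $n/\log n$ vertices have constant error and the others have arbitrary predictions.

\subsection{Stack-like heaps}

A heap is \emph{stack-like} if extracting $x$ takes $O(1+\log s_x)$ amortized time, where $s_x$ counts the elements in the heap inserted no earlier than $x$. For every fixed $k$, \citet{HHRT26} give such a heap with $O(1)$-time $\opDK$ and $O(\log^{*(k)}n)$-time insertion, where $\log^{*(k)}$ is the $k$-th function in the sequence $\log^*,\log^{**},\dots$. On the word RAM, we remove this overhead.

\begin{corollary}
There is a deterministic stack-like heap that supports $\opIS$, $\opDK$ and $\opFM$ in $O(1)$ amortized time.
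\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:fast}, giving the $i$-th inserted element the prediction $-i$. Then $\pos(x)=s_x$, and each buffer is sorted by reversing it.
\end{proof}

\subsection{Transitive dirty comparisons}

\citet{BC24} point out the difficulty of speeding up $\opEM$ in Fibonacci heaps with dirty comparisons. Chained heaps do so when the dirty comparisons define a fixed linear order on the elements. Indeed, they only compare predictions with one another, so we can use the dirty order in their place, with balanced search trees as the dictionaries of predictions. When $x$ is the minimum, $\pos(x)-1$ is exactly the number $\eta$ of elements in the queue whose dirty comparison with $x$ is wrong. By Theorem~\ref{thm:chained}, extracting $x$ takes $O(\log(2+\eta))$ amortized clean comparisons, and $\opIS$ and $\opDK$ take $O(1)$, without randomization.

\end{document}
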